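\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \bf A Bound on Neutrinos from Top--Down Models\\[2mm] that Holds for All Decay Modes}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In top--down models, ultra--high energy particles come from the decay of a very massive particle $X$. The neutrino signal of these models has so far been compared with photon limits one decay mode at a time. I show that the number of neutrinos above any energy $E$ is at most 32 times the number of photons above $E/5$, whatever the mass and the decay modes of $X$. The cascade must be $SU(2)$ symmetric down to the weak scale, as it is for a gauge singlet $X$, and must involve only known particles below that scale. An example shows that the constant cannot be lowered below 17. If $X$ is dark matter, the Auger photon limits then give $EJ_\nu(>E)<6.3\cdot10^{-9}$ GeV cm$^{-2}$ s$^{-1}$ sr$^{-1}$ at $10^{20}$ eV, more than ten times below the direct neutrino limits.
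\end{abstract}

\noindent
Limits on photons above $10^{19}$ eV \cite{auger} strongly constrain top--down models, in which a long--lived particle $X$ with mass $m_X\gtrsim10^{11}$ GeV decays in the present Universe. Neutrinos provide a second test. The expected rates were given for a list of decay modes by Drees and collaborators \cite{drees,bd}. To find how large a neutrino signal the photon limits still allow, one has to overcome two problems:
\begin{itemize}
\item {\bf The mode problem:} Nothing is known about how $X$ decays. The number, type and spectra of the primary products are free, and the decay may pass through a chain of other new particles. No finite list of modes covers these possibilities.

\item {\bf The cascade problem:} The primary products start a parton cascade that spans nine or more decades of virtuality and depends on the unknown particle content at high scales. Even for the Standard Model (SM), the most complete calculation \cite{brw} quotes errors of order one at energy fractions below $10^{-3}$.
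\end{itemize}

Earlier work fixes both the mode and the particle content. Electroweak radiation is known to produce photons even if the primary products are neutrinos \cite{ew}, and this has been used to constrain selected channels \cite{channels}. The closest result is that of Chianese et al.\ \cite{chianese}, who compute the largest neutrino flux allowed by photon data for a set of two--body decays in the SM. I also use two known ideas. Final state radiation gives a nearly model independent photon yield for charged leptons \cite{fsr}, and gauge invariance ties decays into neutrinos to decays into visible particles \cite{cohen}. To my knowledge, however, the only bounds on this flux that apply to every decay mode are the direct neutrino limits themselves.

Here I avoid both problems by cutting the cascade at the virtuality $q_W=100$ GeV. Let $n_i(>E)$ be the mean number of particles of type $i$ with energy above $E$ that one $X$ decay has produced at this scale. Antiparticles are always included. These spectra are arbitrary, apart from the first two of the following assumptions:
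\begin{itemize}
\item {\bf No light mediators:} Below $q_W$ the cascade involves only SM particles. New stable particles, such as neutralinos, may carry away any amount of energy. All decays are prompt on galactic scales.

\item {\bf Weak isospin:} At $q_W$, neutrinos and left--handed charged leptons have the same spectra, $n_\nu=n_{\ell_L}$. This follows from $SU(2)$ symmetry if $X$ is a gauge singlet and electroweak breaking is negligible in the decays of the new particles.

\item {\bf Hadronization:} Partons evolve by the leading order DGLAP equations and hadronize according to the leading order fit of ref.~\cite{hkns}, with $D^{\pi^0}=(D^{\pi^+}+D^{\pi^-})/2$. For every parton, the number of charged pions above any energy is at most three times the number of neutral pions above that energy. Strong isospin gives a factor of two; the factor of three leaves room for $K_S$ and hyperon decays.
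\end{itemize}
Let $N_\nu$ and $N_\gamma$ be the mean numbers of neutrinos (of all flavors) and photons at the end of the cascade.\footnote{Neutrons count as stable. A $\beta$ decay neutrino above $10^{19}$ eV needs a parent whose decay length exceeds 50 Mpc.} The main result is that, for every ultra--relativistic energy $E$,
\begin{equation}\label{main}
N_\nu(>E)\;\le\;32\,N_\gamma(>E/5)\,.
\end{equation}
The derivation works to first order in $\alpha$ and to leading order in the QCD evolution. Branching ratios are taken from ref.~\cite{pdg}, and I set $B(\pi^0\to\gamma\gamma)=1$.

Consider a particle $i$ with energy $\epsilon$. Let $F_i(x)$ be the mean number of its neutrino descendants with energy above $x\epsilon$, and $G_i(y)$ the mean number of its photon descendants above $y\epsilon$. Define its {\em surplus}
\begin{equation}
H_i(x)=32\,G_i(x/5)-F_i(x)\,.
\end{equation}
If $i$ decays or showers into particles $j$ with energy fractions $z$, then
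\begin{equation}\label{rec}
H_i(x)=\sum_j\int_0^1dz\,D_{i\to j}(z)\,H_j(x/z)\,,\qquad D_{i\to j}\ge0\,.
\end{equation}
A particle therefore has non--negative surplus if all of its products do. A neutrino has $H_\nu(x)=-1$ for $x<1$, and zero otherwise. I will show that at the scale $q_W$
\begin{equation}\label{claim}
H_i(x)\ge0\ \mbox{ for all } i\ne\nu\,,\qquad H_{\ell_L}(x)\ge1\ \mbox{ for } x<1\,.
\end{equation}
Summing $H_i(E/\epsilon)$ over all particles present at $q_W$ then gives
\begin{equation}\label{general}
32\,N_\gamma(>E/5)-N_\nu(>E)\;\ge\;n_{\ell_L}(>E)-n_\nu(>E)\,.
\end{equation}
The right--hand side vanishes by weak isospin, which yields eq.~(\ref{main}).

Two simple facts are used repeatedly. First, energy conservation gives $F_i(x)\le3$ for $x\ge1/4$, $F_i(x)\le1$ for $x\ge1/2$, and $F_i(x)=0$ for $x\ge1$. In particular, eq.~(\ref{claim}) only has to be checked for $x<1$. Second, a $\pi^0$ with energy fraction $w\le1$ yields on average
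\begin{equation}\label{pi0}
2\,(1-y/w)_+\;\ge\;2\,(w-y)
\end{equation}
photons with fraction above $y$, where $(a)_+=\max(a,0)$. I now go through the SM spectrum. Photons have positive surplus and need no discussion.

\begin{itemize}
\item {\bf Kaons:} Counting three neutrinos per charged pion and two per muon, a $K^\pm$ yields on average fewer than 3.3 neutrinos, and a $K_L$ fewer than 4.1. For the photons I keep only $K^\pm\to\pi^\pm\pi^0$, with branching ratio 0.207 and $\langle w\rangle=0.497$, and $K_L\to3\pi^0$, with branching ratio 0.195 and $\sum w=1$. For $x<1$, eq.~(\ref{pi0}) gives
\begin{align*}
32\,G_{K^\pm}(x/5)&\ge64\cdot0.207\,(0.497-0.2)>3.9\,,\\
32\,G_{K_L}(x/5)&\ge64\cdot0.195\,(1-0.6)>4.9\,.
\end{align*}
Both surpluses are positive.

\item {\bf Pions:} Here I count all pions in a jet except those from $K^\pm$ and $K_L$ decays. A charged pion has $F\le f(x)$, where $f=3$ for $x<1/2$, $f=1$ for $1/2\le x<1$, and $f=0$ beyond. Since $f$ is non--increasing, the hadronization assumption allows me to replace the charged pions by three copies of each $\pi^0$. The surplus per $\pi^0$ is then at least $64(1-x/5)_+-3f(x)$. This exceeds 48 for $x<1$, so for all $x$ it is at least $60\,[1-\max(x,1)/5]_+$. The pions of a parton $i$ therefore contribute a surplus of at least
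\begin{equation}\label{pions}
30\,g_i\!\left(\frac{\max(x,1)}{5}\right),\qquad
g_i(y)=2\int_y^1dw\,D_i^{\pi^0}(w)\left(1-\frac yw\right).
\end{equation}

\item {\bf Quarks and gluons:} At the hadronization scale, gluons and $u,d,s$ quarks give neutrinos only through pions and kaons.\footnote{I neglect rare leptonic decays of hyperons and light neutral mesons, whose branching ratios are at most about $10^{-3}$.} Hence they have $H\ge0$, and the poorly known gluon fragmentation function is not needed.

For $u,d,c$ and $b$ I need a lower bound on $g_i$. The fit \cite{hkns} has the form $D=A\,w^\kappa(1-w)^\beta$, with $A$ fixed by $M=\int dw\,wD$. Jensen's inequality for the convex function $w^{\kappa-1}$, with weight $(w-y)(1-w)^\beta$, gives
\begin{equation}
g(y)\ge\frac{2A\,\bar w^{\,\kappa-1}(1-y)^{\beta+2}}{(\beta+1)(\beta+2)}\,,\qquad
\bar w=y+\frac{2(1-y)}{\beta+3}\,.
\end{equation}
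The inputs and the resulting bounds are as follows. For $u$ and $d$ I keep only the favored function, half of which contributes to $D^{\pi^0}$.
\begin{center}
\begin{tabular}{c|cccc|cc}
 & $M$ & $\kappa$ & $\beta$ & $A$ & $y$ & $g(y)\ge$\\ \hline
$u,d$ & 0.273 & $-1.100$ & 1.282 & 0.526 & 0.367 & 0.074\\
$c$ & 0.305 & $-1.007$ & 3.918 & 1.476 & 0.2 & 0.146\\
$b$ & 0.302 & $-1.176$ & 5.805 & 1.275 & 0.2 & 0.068
\end{tabular}
\end{center}
Heavy quarks give additional neutrinos through leptonic and semileptonic decays. For charm, the branching ratios 0.10, 0.10 and 0.005 into $e$, $\mu$ and $\tau$ give fewer than 0.5 neutrinos, including those from the $\mu$ and $\tau$ decays. For bottom, the ratios 0.11, 0.11 and 0.025, together with 1.2 charm quarks per decay, give fewer than 1.2. The pion surpluses (\ref{pions}) are at least 4.3 and 2.0, respectively. All partons thus have $H\ge0$ when they hadronize, and by eq.~(\ref{rec}) at every higher scale.

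Light quarks have surplus to spare. Let $z$ be the energy fraction that a $u$ or $d$ quark retains while it evolves from $Q\le q_W$ down to 1 GeV. With the coupling of ref.~\cite{hkns} ($\Lambda^{(4)}=0.22$ GeV),
\begin{equation}
\langle z\rangle\ge\bar z=\exp\left[-\frac{16}{9}\int_{1\,{\rm GeV}^2}^{q_W^2}\frac{dQ^2}{Q^2}\,\frac{\alpha_s}{2\pi}\right]
=e^{-\frac{16}{9}\cdot0.340}=0.546\,.
\end{equation}
The partons it radiates have $H\ge0$ and can be dropped. For $x<1$, eq.~(\ref{pions}) then gives $H_{u,d}(x)\ge30\,\langle g_u(1/(5z))\rangle$. Now $[1-y/(zw)]_+\ge(z-y/w)_+$, and the latter is convex and increasing in $z$. Hence
\begin{equation}\label{ud}
H_{u,d}(x)\ge30\,\bar z\,g_u\!\left(\frac1{5\bar z}\right)>1.2\qquad(x<1)\,.
\end{equation}

\item {\bf Electrons and muons:} Below $q_W$, a charged lepton radiates photons with the spectrum \cite{brw}
\begin{equation}\label{fsr}
\frac{dN_\gamma}{dz}=\frac{\alpha}{2\pi}\,P(z)\,\bigl[\Lambda_\ell+\ln(1-z)\bigr]\,,\qquad
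P(z)=\frac{1+(1-z)^2}{z}\,,
\end{equation}
where $\Lambda_\ell=\ln(4q_W^2/m_\ell^2)-1$, so that $\Lambda_e=24.75$ and $\Lambda_\mu=14.09$. Define
\begin{equation}
I(y)=\int_y^1dz\,P(z)=2\ln\frac1y-\frac32+2y-\frac{y^2}{2}\,,\qquad I(1/5)=2.099\,.
\end{equation}
The mean of $\ln(1-z)$ with weight $P$ on $[y,1]$ is $-0.79$ at $y=1/5$, and it grows as $y$ decreases. For $x<1$ this gives
\begin{equation}\label{emu}
32\,G_e(x/5)\ge1.86\,\phi(x)\,,\quad
32\,G_\mu(x/5)\ge1.03\,\phi(x)\,,\quad
\phi(x)=\frac{I(x/5)}{I(1/5)}\,.
\end{equation}
Since $F_e=0$ and $\phi\ge1$, the electron satisfies eq.~(\ref{claim}).

For the muon, put $v=1-x$. Then $I(x/5)\ge I(1/5)-2\ln(1-v)-0.38\,v$. The function $-2\ln(1-v)/v$ is convex, so it lies above its tangent at $v=2/3$, which exceeds $0.59+4.05\,v$. Therefore $I(x/5)\ge I(1/5)+4.26\,v^2$, and
\begin{equation}
\phi(x)\ge1+2v^2\,.
\end{equation}
A left--handed muon gives the two neutrino spectra $\frac43(1-z^3)$ and $4(1-z)^3$. A right--handed muon gives $2-6z^2+4z^3$ and $12z(1-z)^2$ \cite{lipari}. Integration yields
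\begin{equation}
F_{\mu_L}=2v^2-\tfrac43v^3(1-v)\le2v^2\,,\qquad
F_{\mu_R}=v^3(6-4v)\le\tfrac94v^2\,.
\end{equation}
Thus $H_{\mu_L}\ge1$ and $H_{\mu_R}>0$ for $x<1$. This is the tightest case, and it fixes the constant 32.

\item {\bf Tau leptons:} A $\tau$ yields on average fewer than 4.7 neutrinos. For the photons I keep only $\tau\to\rho\nu$, with branching ratio 0.255. The energy fraction $z$ of a narrow $\rho$ has the density \cite{hmz}
\begin{equation}
p(z)=\frac1{1-r}\left[1+a\,\frac{2z-1-r}{1-r}\right],\qquad r\le z\le1\,,
\end{equation}
where $r=m_\rho^2/m_\tau^2=0.19$, and $|a|\le0.45$ for any polarization. The $\rho$ decay is symmetric in the two pions, whose fractions add up to $w_1+w_2=z$. The mean photon number is therefore $(1-y/w_1)_++(1-y/w_2)_+$. For $z>2y$ this sum is concave where both terms are positive, and it is smallest at $w_2=y$. Hence
\begin{equation}
G_\tau(y)\ge0.255\int_r^1dz\,p(z)\,\frac{(z-2y)_+}{z-y}\,.
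\end{equation}
The integral is smallest for $a=-0.45$. It then equals 0.326, 0.671 and 0.866 for $y=0.2$, $0.1$ and $0.05$, which gives:
\begin{center}
\begin{tabular}{c|ccc}
 & $1/2\le x<1$ & $1/4\le x<1/2$ & $x<1/4$\\ \hline
$32\,G_\tau(x/5)\ge$ & 2.6 & 5.4 & 7.0\\
$F_\tau(x)\le$ & 1 & 3 & 4.7
\end{tabular}
\end{center}
So $H_\tau\ge1$ for $x<1$ and either helicity.

\item {\bf $W$, $Z$, top and Higgs:} In the decay of a $W^+$ of any polarization, the $u$ quark has the same energy distribution as the neutrino, and the $\bar d$ has that of the charged lepton. In units of the rate for one lepton flavor, the decays give three neutrinos and, because of color, three $u$ quarks. By eq.~(\ref{ud}) their combined surplus is non--negative. The one muon has $H\ge-2$, which is covered by the three $\bar d$ quarks. All other products have $H\ge0$.

In $Z$ decays the energy distribution, summed over fermion and antifermion, is the same for all light fermions. In units of the width into one neutrino flavor, the width into $u\bar u$ and $d\bar d$ is 3.94 and that into muons is 0.50. Since $3.94\cdot1.2>3+2\cdot0.50$, the surplus is again non--negative.

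The same pairings hold for the off--shell $W$ and $Z$ in Higgs decays. Top quarks and Higgs bosons therefore decay only into states with $H\ge0$, apart from the negligible Higgs decay into muons.
\end{itemize}
This establishes eq.~(\ref{claim}), and with it eq.~(\ref{main}). The conclusion is unchanged if the fitted pion yields are lowered by 15\%. Changing $q_W$ by a factor of two in eq.~(\ref{fsr}) changes the muon constant by about 10\%, which indicates the accuracy of the calculation.

The constant cannot be improved by more than a factor of about two. Let $X$ decay into two unpolarized singlet vector bosons of mass 200 GeV that couple only to the muon doublet. The leptons then have a flat spectrum up to $m_X/2$. At $E=m_X/10$, the number of neutrinos per $(\nu_\mu,\mu_L)$ pair is
\begin{equation}
\int_{0.2}^1dz\,\bigl[1+F_{\mu_L}(0.2/z)\bigr]=1.35\,.
\end{equation}
Photons come from eq.~(\ref{fsr}) and from the electron in muon decay. The latter radiates with the logarithm $\ln(m_\mu^2/m_e^2)=10.7$, and its spectrum $\frac43(1-w^3)$ is softer than a flat one. To leading logarithmic accuracy, the number of photons above $E/5$ is thus at most
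\begin{equation}
\frac{\alpha}{2\pi}\left[14.1\int_0^1\!dz\,I\!\left(\frac{0.04}{z}\right)
+10.7\int_0^1\!dz\!\int_0^1\!dw\,I\!\left(\frac{0.04}{zw}\right)\right]=0.079\,.
\end{equation}
Here $I(y)=0$ for $y>1$, and the two integrals equal 3.32 and 1.98. The ratio of neutrinos to photons is at least 17, so the best possible constant in eq.~(\ref{main}) lies between 17 and 32.

Now let $X$ be dark matter with lifetime $\tau_X$, and let ${\cal D}(\hat n)$ be the column density of the galactic halo in the direction $\hat n$. The halo is transparent to photons above $10^{19}$ eV. The integral fluxes therefore obey
\begin{equation}
J_\gamma(>E/5)\ge\frac{{\cal D}(\hat n)\,N_\gamma(>E/5)}{4\pi m_X\tau_X}\,,\qquad
J_\nu(>E)\le\frac{[{\cal D}(\hat n)+{\cal D}_0]\,N_\nu(>E)}{4\pi m_X\tau_X}\,.
\end{equation}
The term ${\cal D}_0=\rho_{\rm DM}\,c\,t_0=1.65\cdot10^{22}$ GeV cm$^{-2}$ bounds the extragalactic neutrinos, because redshift can only lower their energies. Here $\rho_{\rm DM}$ is the mean dark matter density and $t_0$ is the age of the Universe. The mass and lifetime of $X$ cancel in the ratio, and the sky--averaged neutrino flux satisfies
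\begin{equation}\label{flux}
\bar J_\nu(>E)\le32\,\eta\,J_\gamma^{\rm lim}(>E/5)\,,\qquad
\eta=\frac{\bar{\cal D}+{\cal D}_0}{{\cal D}_A}\,.
\end{equation}
In this expression $\bar{\cal D}$ is the sky average of ${\cal D}$, and ${\cal D}_A$ is its average weighted with the exposure of the photon search. Current halo fits give $\bar{\cal D}\gtrsim2\cdot10^{22}$ GeV cm$^{-2}$ \cite{chianese}. Auger sees the galactic center, so ${\cal D}_A\gtrsim\bar{\cal D}$, and I use $\eta=2$. The 95\% c.l.\ photon limits \cite{auger} then give:
\begin{center}
\begin{tabular}{c|c|c|c}
$E$ & $J_\gamma^{\rm lim}(>E/5)$ & $\bar J_\nu(>E)\le$ & $E\bar J_\nu(>E)\le$\\
eV & km$^{-2}$ sr$^{-1}$ yr$^{-1}$ & km$^{-2}$ sr$^{-1}$ yr$^{-1}$ & GeV cm$^{-2}$ s$^{-1}$ sr$^{-1}$\\ \hline
$5\cdot10^{19}$ & $2.11\cdot10^{-3}$ & 0.135 & $2.1\cdot10^{-8}$\\
$1\cdot10^{20}$ & $3.12\cdot10^{-4}$ & 0.020 & $6.3\cdot10^{-9}$\\
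$2\cdot10^{20}$ & $1.72\cdot10^{-4}$ & 0.011 & $7.0\cdot10^{-9}$
\end{tabular}
\end{center}
In the units of the last column, the direct all--flavor limits near $10^{20}$ eV are of order $10^{-7}$ \cite{direct}. Equation~(\ref{flux}) is thus stronger by more than a factor of ten. To expect one event above $10^{20}$ eV, a detector with uniform sky coverage needs a neutrino exposure of at least 50 km$^2$ sr yr, whatever the decay mode.

The result has several limitations:
\begin{itemize}
\item The Auger limits were derived for an $E^{-2}$ spectrum. In the table I apply them to any spectrum, which treats the photon efficiency as constant above threshold. This does not affect eq.~(\ref{main}). For a specified decay mode, a dedicated calculation \cite{chianese} will usually give a tighter bound.

\item Only neutrinos from the cascade itself are bounded, not those made during propagation. For sources at cosmological distances, such as topological defects, eq.~(\ref{main}) holds at the source, but photon absorption invalidates eq.~(\ref{flux}).

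\item Light new particles that turn into neutrinos, such as sterile neutrinos \cite{sterile}, evade the bound. If instead weak isospin is violated, with $n_\nu\le\lambda\,n_{\ell_L}$ and $\lambda\ge1$, the constant becomes $32\lambda$. This follows from eq.~(\ref{general}) and from $n_{\ell_L}(>E)\le32\,N_\gamma(>E/5)$.

\item I have not obtained comparable bounds for the nucleon and neutralino fluxes discussed in ref.~\cite{drees}. The former would depend on gluon fragmentation into baryons, and the latter on the cascade above the weak scale.
\end{itemize}

In summary, weak isospin pairs every neutrino at the weak scale with a charged lepton, and every other SM particle yields enough photons to cover its own neutrinos. The number of neutrinos above $E$ is therefore at most 32 times the number of photons above $E/5$, for all decay modes and independently of the cascade at higher scales. Existing photon data then place the neutrino flux from decaying dark matter above $10^{20}$ eV well below the reach of present searches. A larger signal from the halo would point to new light particles or to a violation of weak isospin in the decay chain.

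\section*{Acknowledgment}
This work relies on the published fragmentation functions of ref.~\cite{hkns} and the photon limits of ref.~\cite{auger}. All derived numbers follow from the expressions given above; no simulation was used.

\end{document}
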